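\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mink}{\mathbb{V}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\pai}[2]{\langle #1,#2\rangle}
\newcommand{\adm}{^{\mathrm{ADM}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ric}{Ric}

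\begin{document}

\title[Lie algebroids on the space of Cauchy data]{Lie algebroids on the space of Cauchy data: the constraints of General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lie algebroids, Hamiltonian Field theory, Cauchy data, constraints, momentum maps, General Relativity}
\subjclass[2020]{70S05, 53D17, 53D20, 83C05}

\begin{abstract}
The Poisson brackets of the constraints of General Relativity close with coefficients which depend on the metric. It has been proposed that the constraints are the momentum section of a Hamiltonian Lie algebroid. We prove that in space-time dimension $n+1\geq4$ there is no such algebroid, for any choice of variables and auxiliary fields. We assume only that the constraints are independent and finite in number, and that at Minkowski space the structure is translation invariant and local, or just of short range. In particular, no local redefinition of this kind turns the constraints into a Lie algebra. When the Hamiltonian condition is dropped, we show that a Lie algebroid requires at least $2(n+1)$ constraints, which excludes the ADM and the Ashtekar--Barbero phase spaces. This number is attained by a local Lie algebroid which has exactly Dirac's bracket.
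\end{abstract}

\maketitle

\section{Introduction}

Since the work of Weinstein~\cite{We}, Lie algebroids have served as a common setting for mechanical systems with symmetry and for their reductions. Mart\'{\i}nez~\cite{Ma} extended this setting to Field Theory, with the aim of treating symmetry and reduction without leaving the category of Lie algebroids. He developed the variational and the multisymplectic descriptions, and postponed the third one, which takes place on the space of Cauchy data. Here we ask whether Lie algebroids can describe the gauge symmetry of a field theory on that space.

On Cauchy data a gauge symmetry appears as a system of constraints. In Yang--Mills theory the constraint is the momentum map of a Lie algebra, and the action algebroid answers the question. The real test is gravity. Diffeomorphisms have a multisymplectic momentum map~\cite{GIM,Bl}, but they move the Cauchy hypersurface. The constraints $\mu$ of Arnowitt, Deser and Misner (ADM), paired with a lapse and a shift $a=(\alpha,\beta)$, satisfy Dirac's relations $\{\pai{\mu}{a},\pai{\mu}{a'}\}=\pai{\mu}{[a,a']_h}$, where
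\begin{equation}\label{dirac}
[(\alpha,\beta),(\alpha',\beta')]_h=\bigl(\beta(\alpha')-\beta'(\alpha),\ [\beta,\beta']+h^{-1}(\alpha\,d\alpha'-\alpha'd\alpha)\bigr)
\end{equation}
depends on the metric $h$ of the hypersurface~\cite{Di,Te}. The Hamiltonian vector fields of the constraints obey these relations on the constraint set, but not off it~\cite{Te,HKT}.

Two ways out have been explored. The older one is to replace the constraints by equivalent ones which form a Lie algebra. This succeeds in three space-time dimensions~\cite{AT,Wi}. In four dimensions the general abelianization procedure is not local~\cite{HT}, the momentum map of Isham and Kucha\v{r}~\cite{IK} does not by itself impose the vacuum constraints, and the commuting constraints of Brown and Kucha\v{r}~\cite{BK} are degenerate in vacuum. Torre~\cite{To} used Killing fields to show that the constraint set is not that of a parametrized theory. His argument does not exclude a Lie algebra acting with isotropy.

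The second way is to read~\eqref{dirac} as the bracket of a Lie algebroid. Blohmann, Fernandes and Weinstein~\cite{BFW} found an algebroid with this bracket, over a base which extends the Cauchy data by a whole path of metrics. To relate it to the constraints, Blohmann and Weinstein~\cite{BW} introduced Hamiltonian Lie algebroids, leaving open whether gravity provides one. Blohmann, Schiavina and Weinstein~\cite{BSW} obtained a Lie--Rinehart algebra over an infinitesimal extension of the Cauchy data.

\medskip

We settle both questions for local structures, and more generally for structures of short range. Let $n\geq3$ be the dimension of space.
\begin{itemize}
\item The constraints of gravity are not the momentum section of any Hamiltonian, or even weakly Hamiltonian, Lie algebroid (Theorem~\ref{main}). Changes of variables, additional gauge symmetries, infinitely many auxiliary fields and degenerate presymplectic forms are all allowed.
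\item Consequently, the dependence on the fields in~\eqref{dirac} cannot be removed (Corollary~\ref{noLie}).
\item A Lie algebroid which is not required to be Hamiltonian needs at least $2(n+1)$ constraints (Theorem~\ref{bound}). One exists on an extension of the ADM data by $m$ constrained auxiliary fields if and only if $m\geq n+1$ (Theorem~\ref{sharp}).
\end{itemize}
The hypotheses are given in Definitions~\ref{algebroid} and~\ref{grav}. They ask that Minkowski space is a solution, that the structure is translation invariant and of short range at this solution, and that the constraints and the gauge parameters are independent and finite in number. The particular form of Einstein's equations plays no role in the negative results.

The idea is the following. A Lie algebroid makes the Poincar\'e algebra act on the violations of the linearized constraints. We show that some of these violations must travel with the speed of light. A Hamiltonian structure gives their dual a Lie bracket. The sum of two generic null vectors is not null, so the part which travels with the speed of light is central. This is absurd, since the translations belong to the same Lie algebra. The kinematical step is in the spirit of Coleman and Mandula~\cite{CM}. To separate the travelling part from the rest we use the argument of Hartshorne's connectedness theorem~\cite{Ha}. The algebroid which attains the bound is obtained from the Z4 system of numerical relativity~\cite{Z4}.

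\medskip

Section~\ref{prelim} introduces Lie algebroids on Cauchy data. In section~\ref{linear} we linearize them and define those which describe gravity. Section~\ref{propagation} studies how the constraints propagate. The Hamiltonian case is treated in section~\ref{hamiltonian}, and the lower bound is proved in section~\ref{number}. The examples in section~\ref{examples} show that the results are sharp, and we close with some questions which remain open.

\subsection*{Notation}
Unless otherwise stated $n\geq3$. Latin indices run from $1$ to $n$ and Greek indices from $0$ to $n$. Minkowski space is denoted by $\Mink$ and is identified with its dual. The Poincar\'e algebra is $\gp=\gl\ltimes\Mink$, where $\gl=\mathfrak{so}(n,1)$. The standard basis of translations is $\{P_\nu\}$, and $\Box=-P_0^2+\sum_iP_i^2$.

For a vector space $V$ we write $\Sch(V)$ and $V[x]$ for the spaces of Schwartz and of polynomial maps $\R^n\to V$. The pairing $\pai{\,}{\,}$ includes integration over $\R^n$, and $\dagger$ is the corresponding transpose. A map between Fr\'echet spaces is smooth if its iterated directional derivatives exist and are jointly continuous. Finally, $R=\R[[\partial_1,\dots,\partial_n]]$.

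\section{Preliminaries}\label{prelim}

We fix three real vector spaces. The fields take values in $U=\R^I$, where $I$ is finite or countable, and $\Sch(U)$ means $\Sch(\R)^I$. The gauge parameters take values in $V$ and the constraints in $W$, both of finite dimension. Fields are measured from a background, so that the vacuum is $u=0$.

\subsection*{Short range operators}
A real multilinear operator on Schwartz functions is of \emph{short range} if it has the form
$$
F(v_1,\dots,v_j)(x)=\int e^{ix\cdot(\xi_1+\dots+\xi_j)}\,m(\xi_1,\dots,\xi_j)\,\hat v_1(\xi_1)\cdots\hat v_j(\xi_j)\,d\xi,
$$
where the symbol $m$ is smooth and each of its derivatives grows at most polynomially. For vector valued functions we ask that each component of $F$ is a finite sum of such operators applied to components of the arguments. Differential operators with constant coefficients are of short range. So is $(1-\Delta)^{-1}$, while $\Delta^{-1}$ is not.

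The Taylor series of $m$ at the origin defines a multidifferential operator with constant coefficients, possibly of infinite order, which we call the \emph{expansion} of $F$. Taking expansions respects composition and transposition. Hence every identity between short range operators holds for their expansions, and we use the same letter for both.

An expansion can be applied to polynomials. If all its arguments but one are given polynomial values, what remains is a matrix over the algebra $\R[x]\otimes R$. This algebra acts on $R$, which we view as the space of multipole series $f(\partial)\delta$. Such matrices therefore act between the $R$-modules
$$
\bb V=R\otimes V,\qquad \bb U=R^I,\qquad \bb W=R\otimes W .
$$
The module $\bb W$ is the full linear dual of $W^*[x]$, and this duality exchanges an operator with its transpose.

The condition $n\geq3$ will enter mainly through the following standard fact.

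\begin{lemma}\label{depth}
Let $\bb M$ be the cokernel of an injective $R$-linear map $R^j\to R^I$, with $j\geq0$. Then $\Hom_R(\bb F,\bb M)=\Ext^1_R(\bb F,\bb M)=0$ for every $R$-module $\bb F$ of finite dimension over $\R$.
\end{lemma}
\begin{proof}
The Koszul resolution gives $\Ext^i_R(\R,R)=0$ for $i<n$. By induction on the length, $\Ext^i_R(\bb F,R)=0$ for $i\leq2$, and the same holds for products of copies of $R$. The long exact sequence gives the result.
\end{proof}

\subsection*{Lie algebroids on Cauchy data}
Let $M$ be a neighbourhood of $0$ in $\Sch(U)$. Consider a smooth map of $u\in M$, possibly with further linear arguments. We say that it is of short range if all its Taylor coefficients at $u=0$ are. We say that it is \emph{local} if its value at $x$ is a smooth function of finite jets of its arguments at $x$, with no explicit dependence on $x$. Local maps are of short range.

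\begin{definition}\label{algebroid}
A \emph{constrained algebroid} is given by maps of short range
$$
\rho_u(a)\in\Sch(U),\qquad c_u(a,b)\in\Sch(V),\qquad \mu(u)\in\Sch(W),\qquad \lambda_u(a)w\in\Sch(W),
$$
linear in $a,b\in\Sch(V)$ and in $w\in\Sch(W)$, with $c$ skew-symmetric and $\mu(0)=0$, such that
\begin{gather}
[\rho(a),\rho(b)]=\rho(c(a,b)),\label{S1}\\
\sum_{\mathrm{cyclic}}\bigl(\rho(a)\cdot c(b,e)+c(a,c(b,e))\bigr)=0,\label{S2}\\
\rho(a)\cdot\mu=\lambda(a)\mu.\label{S3}
\end{gather}
\end{definition}

Here $\rho(a)$ is a vector field on $M$, and the dot is the derivative along it. Equations~\eqref{S1} and~\eqref{S2} say that $E=M\times\Sch(V)$ is a Lie algebroid with anchor $\rho$ and structure functions $c$. Equation~\eqref{S3} says that the gauge transformations preserve the constraints $\mu=0$. Following Dirac, we write $\approx$ between two expressions which differ by a map of short range applied linearly to $\mu(u)$.

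\begin{remark}
Working on $\R^n$ is no restriction for a structure given by natural local formulas on an arbitrary hypersurface. Its structure equations are identities between jets, and in a chart they do not contain the coordinates. Expanding about constant data we obtain a constrained algebroid.
\end{remark}

\subsection*{Hamiltonian structures}
Suppose that $W=V^*$, so that $\mu$ is a section of the dual of $E$. A connection on $E$ has the form $D_va=v\cdot a+\theta_u(v)a$. We assume that $\theta$ is smooth and that its value $\theta_0$ at the vacuum is of short range. A smooth closed $2$-form $\omega$ on $M$ defines a $1$-form $\gamma$ with values in the dual of $E$ by $\pai{\gamma(v)}{a}=\omega(\rho(a),v)$. The next definition is that of~\cite{BW}.

\begin{definition}
A constrained algebroid with $W=V^*$ is \emph{weakly Hamiltonian} if there are $\omega$ and $D$ as above such that $D\gamma=0$ and $D\mu=\gamma$.
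\end{definition}

A Hamiltonian Lie algebroid satisfies one more condition, which we will not need. The form $\omega$ may be degenerate, and no locality or invariance is required of it. The action algebroid of a Lie algebra with an equivariant momentum map $\mu$ is an example, with $\theta=0$.

\section{Linearization at the vacuum}\label{linear}

\subsection*{The isotropy representation}
We set
$$
K=\rho_0,\qquad C=d\mu_0,\qquad A_av=\frac{d}{dt}\rho_{tv}(a)\Big|_{t=0},\qquad B_a=\lambda_0(a),
$$
and we denote other derivatives at $u=0$ by primes. The terms of order zero and one in~\eqref{S1} and~\eqref{S3} are
\begin{gather}
A_bKa-A_aKb=Kc_0(a,b),\label{L1}\\
[A_b,A_a]v+\rho''(Ka,v)b-\rho''(Kb,v)a=A_{c_0(a,b)}v+Kc'(v)(a,b),\label{L2}\\
CK=0,\qquad CA_av+\mu''(Ka,v)=B_aCv.\label{L3}
\end{gather}
Thus $\bb V\xrightarrow{K}\bb U\xrightarrow{C}\bb W$ is a complex of $R$-modules. We define
$$
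\bb T=\bb U/K\bb V,\qquad \bb H=\ker(C\colon\bb T\to\bb W),\qquad \bb Q=\bb W/C\bb U .
$$
The module $\bb H$ consists of the linearized solutions modulo gauge. The module $\bb Q$ consists of the total charges which a violation of the constraints can carry.

Suppose that $\dim\bb Q<\infty$. Then $C\Gamma=\partial_1^N\,\mathrm{id}$ for some $N$ and some matrix $\Gamma$ over $R$. It follows that in an identity between expansions we may cancel $C$ on the right and $C^\dagger$ on the left.

\begin{proposition}\label{isotropy}
The space $\gk=\{k\in V[x]\mid Kk=0\}$ is a Lie algebra with bracket $c_0$. If $\dim\bb Q<\infty$, then $k\mapsto-A_k$ and $k\mapsto-B_k$ are representations of $\gk$ on $\bb T$ and on $\bb W$, and $C$ intertwines them. In both of them, the commutator of $\partial_i$ with the action of $k$ is the action of $\partial_ik$.
\end{proposition}
\begin{proof}
We substitute elements $k,l\in\gk$ in the expansions, so that every term containing $Kk$ or $Kl$ disappears. By~\eqref{L1}, $\gk$ is closed under $c_0$ and $A_k$ preserves $K\bb V$. Equation~\eqref{S2} at $u=0$ gives the Jacobi identity. By~\eqref{L2} we have $[A_k,A_l]=-A_{[k,l]}$ on $\bb T$. By~\eqref{L3} we have $CA_k=B_kC$, and cancelling $C$ we get $[B_k,B_l]=-B_{[k,l]}$. The last assertion is the Leibniz rule.
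\end{proof}

\subsection*{Gravitational algebroids}
The following definition collects all that we will use about gravity.

\begin{definition}\label{grav}
A constrained algebroid is \emph{gravitational} if the following hold.
\begin{enumerate}
\item[(G1)] The map $K\colon\bb V\to\bb U$ is injective, and $\dim\bb Q<\infty$.
\item[(G2)] The Lie algebra $\gk$ contains $\gp$, and $\partial_ik=[P_i,k]$ for every $k\in\gp$.
\item[(G3)] The element $P_i$ acts on $\bb H$ as $\partial_i$.
\item[(G4)] There is a surjective map of $\gp$-modules from $\bb Q$ to the coadjoint module $\gp^*$ which carries the action of $\partial_i$ to that of $P_i$.
\end{enumerate}
\end{definition}

Condition (G1) says that the gauge parameters and the constraints are independent, and that there are finitely many charges. The others say that the vacuum is Poincar\'e invariant, that its translations do translate the physical fields, and that energy, momentum and angular momentum are among the charges.

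\subsection*{General Relativity}
The ADM data are a metric $h$ close to the Euclidean one and a second fundamental form $\chi$. The constraints are $\mu\adm=\sqrt{\det h}\,(-H,2J)$, where
$$
H=\operatorname{Scal}(h)+(\tr\chi)^2-|\chi|^2,\qquad J_i=\nabla^j\chi_{ij}-\nabla_i\tr\chi .
$$
Let $X_a=\{\pai{\mu\adm}{a},\,\cdot\,\}$ be the Hamiltonian vector field defined by $a=(\alpha,\beta)$. With this sign a shift acts by minus the Lie derivative, and $[X_a,X_b]\approx X_{[a,b]_h}$.

By a \emph{change of variables} we mean a diffeomorphism of the fields which fixes the vacuum, together with field dependent linear automorphisms of the parameters and of the constraints. All of them, and their inverses, must be of short range.

\begin{definition}
A constrained algebroid \emph{presents General Relativity} if, after a change of variables, its fields are $(h,\chi,z,s)$, its parameters are $(\alpha,\beta,\sigma)$, and
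$$
\mu=(\mu\adm,z),\qquad \rho(\alpha,\beta,\sigma)\approx(X_{(\alpha,\beta)},0,\sigma).
$$
\end{definition}

The $z$ are auxiliary fields constrained to vanish, and the $s$ are pure gauge. There may be any finite number of each. Off the constraint set the anchor is not prescribed.

\begin{proposition}\label{GR}
A constrained algebroid which presents General Relativity is gravitational.
\end{proposition}
\begin{proof}
The linear part of a change of variables is an isomorphism of the complexes $\bb V\to\bb U\to\bb W$. Its other Taylor coefficients modify $c_0(k,l)$ only by terms containing $Kk$ or $Kl$. They modify $A_k$ only by such terms and by terms with values in the image of $K$. Since $B_k$ is determined by $CA_k=B_kC$, conditions (G1)--(G4) are invariant, and we may use the variables of the definition.

There $K$ and $C$ are the direct sums of the ADM operators with identity maps. The ADM operators satisfy
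\begin{align*}
K(\alpha,\beta)&=(-\partial_i\beta_j-\partial_j\beta_i,\ \partial_i\partial_j\alpha),\\
C^\dagger(\alpha,\beta)&=(\delta_{ij}\Delta\alpha-\partial_i\partial_j\alpha,\ 2\delta_{ij}\operatorname{div}\beta-\partial_i\beta_j-\partial_j\beta_i).
\end{align*}
The first is injective on $\bb V$. On polynomials both have the same kernel, formed by the lapses and shifts of the Killing fields of Minkowski space. As $\bb Q$ is the dual of $\ker C^\dagger$, we get (G1).

The operator $A_a$ differs from the one defined by $(X_{(\alpha,\beta)},0,\sigma)$ by a term $\vartheta(a)C$. Since $CK=0$, this term does not contribute to~\eqref{L1}. Cancelling $K$, we find that $c_0$ is the bracket~\eqref{dirac} of the Euclidean metric. On Killing fields this is the bracket of vector fields, which gives (G2). The term $\vartheta(a)C$ vanishes on $\ker C$, the fields $s$ lie in $K\bb V$, and a constant unit shift acts on the ADM data by $-\partial_i$. This gives (G3).

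Finally, by Dirac's relations $B_k$ is the transpose of $[k,\cdot\,]_h$ at the Euclidean metric, extended by zero on $z$, plus $C\vartheta(k)$. The last term vanishes in $\bb Q$, so $\bb Q$ is the coadjoint module. Together with (G2) this gives (G4).
\end{proof}

\section{Propagation of the constraints}\label{propagation}

In this section we fix a gravitational algebroid. The translations $P_\nu$ act $R$-linearly on $\bb T$ and $\bb W$. By Proposition~\ref{isotropy} and (G2), the operators
$$
q_i=\partial_i-P_i
$$
commute with each other and with all of $\gp$. We consider the ring and the prime ideals
$$
S=\R[[q_1,\dots,q_n,P_0,\dots,P_n]],\qquad \ga_0=(P_0,\dots,P_n),\qquad \ga_1=(q_1,\dots,q_n,\Box).
$$
The ring $S$ contains $R$, and $\ga_0+\ga_1$ is its maximal ideal. The Lorentz algebra acts on $S$ by derivations which kill the $q_i$. The ideal $\ga_0$ describes modes which are not moved by the translations of the vacuum. The ideal $\ga_1$ describes waves which travel with the speed of light.

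\subsection*{Decomposition of the constraints}

\begin{lemma}\label{primes}
Let $\ga\subset S$ be an $\gl$-invariant prime ideal such that $S/\ga$ has Krull dimension at most $n$. Then $\ga\supset\ga_0$ or $\ga=\ga_1$.
\end{lemma}
\begin{proof}
Let $\mathcal H_j$ be the space of homogeneous polynomials of degree $j$ in the $P_\nu$ which are harmonic for the Minkowski metric. These are absolutely irreducible and pairwise inequivalent $\gl$-modules, and $S=\prod_j\R[[q,\Box]]\otimes\mathcal H_j$. Ideals of $S$ are closed, so $\ga=\prod_j\mathfrak b_j\otimes\mathcal H_j$ for some ideals $\mathfrak b_j$ of $\R[[q,\Box]]$.

For every null vector $p$ we have $(p\cdot P)^j\in\mathcal H_j$, and null vectors span $\Mink$. Hence, if $\ga$ contains some $\mathcal H_j$, it contains $\ga_0$. If it contains none, then $\mathfrak b_j\subset\ga$ for all $j$, because $\ga$ is prime. In that case every $\mathfrak b_j$ is a proper ideal, so $\ga\subset\ga_1$. Since $S/\ga_1$ has dimension $n$, the two ideals are equal.
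\end{proof}

We will use this lemma together with Seidenberg's theorem~\cite{Se}: in a Noetherian ring containing $\mathbb Q$, a derivation which preserves an ideal also preserves the minimal primes of that ideal.

\begin{proposition}\label{split}
There is a decomposition $\bb W=\bb W_0\oplus\bb W_1\oplus\bb W_2$ into $\gp$-invariant $R$-submodules with the following properties. The summands $\bb W_0$ and $\bb W_1$ are $S$-modules, and $\ga_0^N\bb W_0=\ga_1^N\bb W_1=0$ for some $N$. On $\bb W_2$ the identity is a combination of the $P_\nu$ with coefficients in $R[P_0,\dots,P_n]$.
\end{proposition}
\begin{proof}
The $R$-algebra $\mathcal E$ of endomorphisms of $\bb W$ generated by the $P_\nu$ is commutative and finite over the complete local ring $R$. So it is a finite product of complete local rings. At most one of its maximal ideals contains all the $P_\nu$. Let $\varepsilon$ be the idempotent of that factor, or zero if there is none. The algebra $\gp$ acts continuously on $\bb W$, and it acts on $\mathcal E$ by commutators. A derivation of a commutative ring kills idempotents, so $\varepsilon$ commutes with $\gp$. The module $\bb W_2=(1-\varepsilon)\bb W$ has the stated property.

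The module $\bb M=\varepsilon\bb W$ is an $S$-module which is finite and free over $R$, and its annihilator is $\gl$-invariant. By Lemma~\ref{primes} it is killed by a power of $\ga_0\ga_1$. For $i=0,1$ let $\bb W_i$ be the set of elements of $\bb M$ killed by some power of $\ga_i$. These are invariant submodules. Being finitely generated, they are killed by $\ga_i^N$ for a fixed $N$.

The modules $\bb W_0\cap\bb W_1$ and $\bb F=\bb M/(\bb W_0+\bb W_1)$ are killed by a power of the maximal ideal, so they have finite dimension. By Lemma~\ref{depth} the first is zero, and the exact sequence
$$
0\longrightarrow\bb M\longrightarrow\bb M/\bb W_0\oplus\bb M/\bb W_1\longrightarrow\bb F\longrightarrow0
$$
splits over $R$. Multiplication by generators of $\ga_i^N$ embeds $\bb M/\bb W_i$ in a sum of copies of $\bb M$. Thus $\bb F$ embeds in a free $R$-module, and $\bb F=0$.
\end{proof}

\subsection*{The charges travel with the speed of light}

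\begin{theorem}\label{light}
For a gravitational algebroid, the map $\bb W\to\gp^*$ given by \textup{(G4)} is surjective on $\bb W_1$. In particular $\bb W_1\neq0$.
\end{theorem}
\begin{proof}
The translations act nilpotently on $\gp^*$, so the map vanishes on $\bb W_2$. It is enough to prove that $\bb W_0\subset C\bb T$. By (G1), Lemma~\ref{depth} applies to $\bb T$.

Let $\bb T_0\subset\bb T$ be the submodule killed by all the monomials of degree $N$ in the $P_\nu$. Then $C\bb T_0\subset\bb W_0$. By (G3), an element of $\bb T_0\cap\bb H$ is killed by all the monomials of degree $N$ in the $\partial_i$. It generates a submodule of finite dimension, and hence it is zero. So $C$ is injective on $\bb T_0$.

Next we show that $\bb F=\bb W_0/C\bb T_0$ has finite dimension. Let $w=Ct$ belong to $\bb W_0$, and let $m$ be a monomial of degree $N$ in the $P_\nu$. Then $mt\in\bb H$, so $mq_it=0$ by (G3). This means that $q_it\in\bb T_0$, and hence $q_iw\in C\bb T_0$. Therefore the finitely generated $R$-module $(\bb W_0\cap C\bb T)/C\bb T_0$ is killed by the $q_i$ and by $\ga_0^N$, and it has finite dimension. The quotient of $\bb F$ by this module embeds in $\bb Q$, which proves the claim.

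Since $\Ext^1_R(\bb F,\bb T)=0$, the inverse map $C\bb T_0\to\bb T_0$ extends to an $R$-linear map $\psi\colon\bb W_0\to\bb T$. The map $C\psi-\mathrm{id}$ from $\bb W_0$ to $\bb W$ factors through $\bb F$, so it is zero. Hence $\bb W_0\subset C\bb T$.
\end{proof}

\section{The Hamiltonian formalism}\label{hamiltonian}

\subsection*{The Lie algebra at the vacuum}
Given a connection $D$, the expression
$$
\tau(a,b)=[a,b]-D_{\rho(a)}b+D_{\rho(b)}a
$$
is a tensor on $E$. Its value at the vacuum is the short range operator
$$
\tau_0(a,b)=c_0(a,b)-\theta_0(Ka)b+\theta_0(Kb)a .
$$

\begin{proposition}\label{Lie}
Let $E$ be weakly Hamiltonian, with $\dim\bb Q<\infty$. Then the expansion of $\tau_0$ makes $\gG=V[x]$ into a Lie algebra. It contains $\gk$ as a subalgebra, and $\ad k=B_k^\dagger$ for every $k\in\gk$.
\end{proposition}
\begin{proof}
Write $\gamma_a=i_{\rho(a)}\omega$ and $\phi(a,b)=\gamma_b(\rho(a))$, so that $\phi$ is skew-symmetric. The equation $D\gamma=0$ reads
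$$
d\gamma_a(v,w)=\pai{\gamma(w)}{D_va}-\pai{\gamma(v)}{D_wa}.
$$
Since $\omega$ is closed, \eqref{S1} gives $\gamma_{[a,b]}=d(\phi(a,b))+i_{\rho(a)}d\gamma_b-i_{\rho(b)}d\gamma_a$. From these two formulas we obtain
\begin{equation}\label{Dphi}
(D_v\phi)(a,b)=\pai{\gamma(v)}{\tau(a,b)}.
\end{equation}
On the other hand, $D\mu=\gamma$ and~\eqref{S3} give
$$
\phi(a,b)=\pai{\lambda(a)\mu}{b}-\pai{\mu}{\theta(\rho(a))b}.
$$
At the vacuum we have $\gamma(v)=Cv$ and $\phi=0$. There~\eqref{Dphi} becomes
$$
C^\dagger\bigl(B_a^\dagger b-\theta_0(Ka)b-\tau_0(a,b)\bigr)=0 .
$$
Cancelling $C^\dagger$ in the expansion and taking $a=k\in\gk$, we get $B_k^\dagger=\tau_0(k,\cdot\,)$. It is clear that $\tau_0=c_0$ on $\gk$.

It remains to prove the Jacobi identity. Let $\mathcal R$ be the curvature of $D$. From $D^2\mu=0$ we have $\pai{\mu}{\mathcal R(v,w)e}=0$ on $M$. Differentiating at the vacuum,
$$
C^\dagger\mathcal R_0(v,w)e=0 .
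$$
We now apply the covariant exterior derivative to~\eqref{Dphi}. The left hand side gives the curvature acting on $\phi$, which is zero at the vacuum. Since $D\gamma=0$, at that point we obtain $\pai{Cw}{(D_v\tau)(b,e)}=\pai{Cv}{(D_w\tau)(b,e)}$. Taking $w=Ka$,
$$
C^\dagger(D_{Ka}\tau)(b,e)=0 .
$$
The first Bianchi identity, which is the Jacobi identity of $E$ written in terms of $\tau$, is
$$
\sum_{\mathrm{cyclic}}\tau(\tau(a,b),e)=\sum_{\mathrm{cyclic}}\bigl(\mathcal R(\rho(a),\rho(b))e+(D_{\rho(a)}\tau)(b,e)\bigr).
$$
So $C^\dagger$ annihilates the Jacobiator of $\tau_0$, and we cancel $C^\dagger$ once more.
\end{proof}

\subs{}ection*{Nonexistence}

\begin{theorem}\label{main}
For $n\geq3$, no gravitational algebroid is weakly Hamiltonian. In particular, no Hamiltonian Lie algebroid presents General Relativity.
\end{theorem}
\begin{proof}
Suppose that there is one, and let $\gG$ be the Lie algebra of Proposition~\ref{Lie}. The operators $\partial_i$, $P_\nu=\ad P_\nu$ and $q_i=\partial_i-P_i$ are commuting derivations of $\gG$. They are minus the transposes of the operators with the same names on $\bb W=\gG^*$.

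The projections of Proposition~\ref{split} are matrices over $R$. Their transposes give a decomposition $\gG=\gG_0\oplus\gG_1\oplus\gG_2$ which is stable under these derivations. For $i=0,1$ the generators of $\ga_i$ are nilpotent on $\gG_i$. Since the $\partial_j$ are locally nilpotent on polynomials, all the $P_\nu$ are locally nilpotent on $\gG_0\oplus\gG_1$. No nonzero element of $\gG_2$ is killed by all the $P_\nu$. Thus $\gG_0\oplus\gG_1$ is the joint generalized kernel of the derivations $P_\nu$. It is therefore a subalgebra, and it contains the elements $P_\nu$.

The polynomial $f=\Box+q_1P_1$ belongs to $\ga_0\cap\ga_1$, so $f^N$ vanishes on this subalgebra. On $\gG_i\otimes\gG_1$, with $i=0,1$, we mark by one or two primes an operator acting on the first or on the second factor. By the Leibniz rule the bracket intertwines
$$
\tilde f=f(q'+q'',P'+P'')
$$
with $f$. Hence the bracket vanishes on the image of $\tilde f^N$.

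We claim that $\tilde f$ is surjective. We compute in the commutative algebra generated by the primed operators, and write $\equiv$ for equality modulo nilpotent elements. On $\gG_0\otimes\gG_1$ we have $P'_\nu\equiv0$, $q''_j\equiv0$ and $\Box''\equiv0$, so that
$$
\tilde f\equiv\partial_1'\partial_1''.
$$
On $\gG_1\otimes\gG_1$ we have $\tilde f\equiv2(\partial'\cdot\partial''-P_0'P_0'')$, and $P_0^2\equiv|\partial|^2$ on each factor, so that
$$
\tilde f\,(\partial'\cdot\partial''+P_0'P_0'')\equiv2\bigl((\partial'\cdot\partial'')^2-|\partial'|^2|\partial''|^2\bigr).
$$
In both cases $\tilde f$ divides a power of a nonzero polynomial in $\partial'$ and $\partial''$. Such a polynomial is surjective on $\gG\otimes\gG=(V\otimes V)[x',x'']$, and hence on each summand $\gG_i\otimes\gG_1$. This proves the claim.

It follows that $[\gG_0\oplus\gG_1,\gG_1]=0$. In particular the $P_\nu$ act as zero on $\gG_1$, and therefore on $\bb W_1$. Then $\bb W_1\subset\bb W_0$, so $\bb W_1=0$. This contradicts Theorem~\ref{light}.
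\end{proof}

\begin{corollary}\label{noLie}
Extend the ADM phase space by finitely many canonical pairs $(s,z)$. Let $\mu=\Lambda_u(\mu\adm,z)$, where $\Lambda_u$ is a local linear operator with a local inverse. There is no local Lie bracket, independent of the fields, such that $\{\pai{\mu}{a},\pai{\mu}{b}\}=\pai{\mu}{[a,b]}$. In particular the constraints cannot be made to commute.
\end{corollary}
\begin{proof}
The Hamiltonian vector fields of the functions $\pai{\mu}{a}$ would define an action algebroid, weakly Hamiltonian for the trivial connection. Up to terms linear in the constraints, they are the original gauge generators with parameter $\Lambda_u^\dagger a$. So this algebroid would present General Relativity.
\end{proof}

The next consequence covers infinite extensions of the Cauchy data, such as the extension by all the time derivatives of the metric.

\begin{corollary}
Let $E$ be a constrained algebroid with bracket~\eqref{dirac} and constraints $\mu\adm$, whose fields are the ADM data and at most countably many others. Suppose that $K$ is injective on $\bb V$, that it annihilates the Killing fields of Minkowski space, and that constant shifts act on all the fields by minus the derivative. Then $E$ is not weakly Hamiltonian.
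\end{corollary}
\begin{proof}
Conditions (G1)--(G3) hold, and $\bb Q$ is the dual of $\ker C^\dagger=\gp$. If $E$ were weakly Hamiltonian, then (G4) would follow from $B_k^\dagger=\ad k$.
\end{proof}

\section{The number of constraints}\label{number}

We now drop the Hamiltonian condition. Theorem~\ref{light} still has a quantitative consequence.

\begin{theorem}\label{bound}
For $n\geq3$, every gravitational algebroid has $\dim W\geq2(n+1)$.
\end{theorem}
\begin{proof}
The module $\bb N=\bb W_1$ is free over $R$, of rank $r\leq\dim W$. Since the $q_i$ are nilpotent on $\bb N$, it is finitely generated over $S'=\R[[P_0,\dots,P_n]]$. Let $\ell$ be the length of its localization over the discrete valuation ring $S'_{(\Box)}$. The domain
$$
\cO=S/\ga_1=S'/(\Box)
$$
is free of rank two over $R$. Filtering $\bb N$ by the powers of $\ga_1$, we get $r=2\ell$. We assume that $\ell\leq n$ and look for a contradiction.

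Notice first that $\bb N$ embeds in its localization. Indeed, an element of $S'$ outside $(\Box)$ divides, modulo $\ga_1$, its norm, which is a nonzero element of $R$. As an operator on $\bb N$ it then divides a power of that norm, so it is injective.

\smallskip
\textsl{Counting generators.} For an $S'$-submodule $\bb A\subset\bb N$, let $e(\bb A)$ be the rank of $\bb A/\Box\bb A$ over $\cO$. This is the least number of generators of the localization of $\bb A$. Hence $e$ is monotone under inclusion, and $1\leq e(\bb A)\leq\ell$ if $\bb A\neq0$.

Suppose that $\bb A$ is generated by the image of an $\gl$-equivariant map $G\to\bb N$, where $G$ is $\Mink$ or $\bigwedge^2\Mink$. Then $\bb A/\Box\bb A=(\cO\otimes G)/\bb I$ for an invariant submodule $\bb I$. Every irreducible $\gl$-module occurs only finitely many times in $\cO\otimes G=\prod_j\mathcal H_j\otimes G$. Therefore $\bb I$ is generated by its polynomial elements.

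We regard these elements as maps from the future light cone to $G$. Their values at a point $p$ form a subspace $I_p$, invariant under the stabilizer of $p$. The future cone is a single orbit of the connected Lorentz group, and it is Zariski dense in the quadric $\Box=0$. It follows that
$$
e(\bb A)=\dim G-\dim I_p .
$$

The stabilizer of $p$ is generated by the null rotations and by $\mathfrak{so}(n-1)$. Its invariant subspaces in $\Mink$ are $0$, $\R p$, $p^\perp$ and $\Mink$. It has no invariant line in $\bigwedge^2\Mink$. Indeed, such a line would be killed by the null rotations, so it would lie in $p\wedge p^\perp$. On that space $\mathfrak{so}(n-1)$ has no real invariant line, since $n\geq3$. By duality, $\bigwedge^2\Mink$ has no invariant hyperplane.

\smallskip
\textsl{Lifting the momenta.} The annihilator of $\gl$ in $\gp^*$ is a copy of $\Mink$. The module $\bb N$ is the inverse limit of its quotients by the powers of the maximal ideal of $S$, which are $\gl$-modules of finite dimension. By Theorem~\ref{light} and Weyl's theorem on complete reducibility, that copy of $\Mink$ lifts equivariantly to $\bb N$. Call $y_\nu\in\bb N$ the lifts of its basis.

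Let $\bb A$ be the $S'$-submodule generated by the $y_\nu$. Let $\bb B\subset\bb A$ be the one generated by the elements $P_\nu y_\kappa-P_\kappa y_\nu$. The images of the latter span the annihilator of $\Mink$ in $\gp^*$, so $\bb B\neq0$. By the previous step,
$$
2\leq e(\bb B)\leq e(\bb A)\leq\ell\leq n\qquad\text{and}\qquad e(\bb A)\in\{0,1,n,n+1\}.
$$
Hence $e(\bb A)=\ell=n$, and $I_p=\R p$ for the module $\bb A$.

The equality $e(\bb A)=\ell$ implies that the localizations of $\bb A$ and $\bb N$ coincide and are killed by $\Box$. So $\bb N$ is a torsion-free $\cO$-module of rank $n$. The equality $I_p=\R p$ implies that $P^\nu y_\nu$ is a torsion element, and hence it is zero.

\smallskip
\textsl{Conclusion.} Define $\bb L$ by the exact sequence
\begin{equation}\label{Lseq}
0\longrightarrow\cO\xrightarrow{\ (P^0,\dots,P^n)\ }\cO^{n+1}\longrightarrow\bb L\longrightarrow0 .
\end{equation}
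The $y_\nu$ define an equivariant map $\bb L\to\bb N$, which becomes an isomorphism over the field of fractions of $\cO$. The annihilators of its kernel and cokernel are invariant ideals strictly larger than $\ga_1$. By Lemma~\ref{primes}, both modules have finite dimension.

Lemma~\ref{depth} applies to $\bb L$. It shows that the kernel is zero and that the cokernel is a direct summand of the free $R$-module $\bb N$. So the cokernel is zero too, and $\bb L\cong\bb N$ is free over $R$.

Then~\eqref{Lseq} splits over $R$, and its first map remains injective modulo $(\partial_1,\dots,\partial_n)$. But $\cO/(\partial_1,\dots,\partial_n)=\R[P_0]/(P_0^2)$, and there the map kills $P_0$. This is the desired contradiction.
\end{proof}

\section{Examples}\label{examples}

\subsection*{Metric and connection variables}
The ADM phase space has $n+1$ constraints. By Theorem~\ref{bound}, no short range modification of the vector fields $X_a$ by terms proportional to the constraints is the anchor of a constrained algebroid.

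For $n=3$ the same is true for the real Ashtekar--Barbero variables~\cite{Ba}. The polar decomposition of the triad gives $h$ and three rotation angles $s$. The difference between the connection and the spin connection gives $\chi$ and a skew-symmetric part $z$, which is equivalent to the Gauss constraint. This is a local change of variables. There are seven constraints, and eight are needed.

\subsection*{An algebroid with the least number of constraints}
We add to the ADM data a function $\Theta$ and a $1$-form $Z$. For $a=(\alpha,\beta)$ we define
\begin{align*}
\delta_ah_{ij}&=\mathcal L_\beta h_{ij}-2\alpha\chi_{ij},\\
\delta_a\chi_{ij}&=\mathcal L_\beta\chi_{ij}-\nabla_i\nabla_j\alpha\\
&\qquad+\alpha\bigl(\Ric(h)_{ij}-2\chi_{ik}\chi^k_j+(\tr\chi-2\Theta)\chi_{ij}+\nabla_iZ_j+\nabla_jZ_i\bigr),\\
\delta_a\Theta&=\mathcal L_\beta\Theta-Z^i\nabla_i\alpha+\alpha\bigl(\tfrac12H+\nabla^iZ_i-\Theta\tr\chi\bigr),\\
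\delta_aZ_i&=\mathcal L_\beta Z_i-\Theta\nabla_i\alpha+\alpha\bigl(J_i+\nabla_i\Theta-2\chi_i^jZ_j\bigr).
\end{align*}
These are the evolution equations of the Z4 system of Bona, Ledvinka, Palenzuela and \v{Z}\'a\v{c}ek~\cite{Z4}. We deduce that they close by the path independence argument of~\cite{Te,HKT}, which here applies to unconstrained data.

\begin{theorem}\label{sharp}
The anchor $\rho(a)=-\delta_a$, the bracket~\eqref{dirac} and the $2(n+1)$ constraints $(\mu\adm,\Theta,Z)$ define a local constrained algebroid which presents General Relativity. Consequently, for $n\geq3$ there is a presentation of General Relativity with $m$ auxiliary fields $z$ if and only if $m\geq n+1$.
\end{theorem}
\begin{proof}
Let $g$ be a Lorentzian metric and $\zeta$ a $1$-form on a space-time, and set
$$
\mathcal Z_{\nu\kappa}=\Ric(g)_{\nu\kappa}+\nabla_\nu\zeta_\kappa+\nabla_\kappa\zeta_\nu .
$$
A spacelike embedding $\iota$ with unit normal $\bb n$ has data $u(\iota)$ given by $h=\iota^*g$, $\chi_{ij}=-\nabla_i\bb n_j$, $\Theta=-\zeta(\bb n)$ and $Z=\iota^*\zeta$. On the space of embeddings consider the vector fields $Y_a(\iota)=\alpha\bb n+\iota_*\beta$. Under a normal deformation the covariant variation of $\bb n$ is $\iota_*h^{-1}d\alpha$. This gives, for any $g$, the relations $[Y_a,Y_b]=-Y_{[a,b]_h}$ of~\cite{Te}. The equations of Gauss, Codazzi and Ricci give
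\begin{equation}\label{gcr}
Y_a\cdot u=\delta_au-\alpha\bigl(0,\ \mathcal Z_{ij},\ \tfrac12(\mathcal Z_{\bb n\bb n}+h^{ij}\mathcal Z_{ij}),\ -\mathcal Z_{\bb ni}\bigr).
\end{equation}

Now take arbitrary data $u_0$, and solve $\partial_tu=\delta_{(1,0)}u$ with initial value $u_0$ as a formal series in $t$. By Borel's lemma this series is the Taylor series of a smooth family. Put $g=-dt^2+h(t)$ and $\zeta=Z(t)-\Theta(t)\,dt$. By~\eqref{gcr}, the tensor $\mathcal Z$ vanishes to infinite order on $t=0$. Using~\eqref{gcr} again, the map $u$ relates $Y_a$ to $\delta_a$, for every $a$, to infinite order at the embedding $t=0$.

The commutation relations of the $Y_a$ therefore give~\eqref{S1} at $u_0$. Their Jacobi identity gives~\eqref{S2}, because $a\mapsto Y_a(\iota)$ is injective.

The formulas show that $\delta_a\Theta\approx0$ and $\delta_aZ\approx0$. For $\Theta=0$ and $Z=0$ the first two are the usual evolution equations, so $\rho(a)\approx(X_a,0)$. Together with Dirac's relations this gives~\eqref{S3}, and the algebroid presents General Relativity.

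For $m>n+1$ we add constrained fields on which the anchor is zero. For $m<n+1$ there is no presentation, by Proposition~\ref{GR} and Theorem~\ref{bound}.
\end{proof}

\subsection*{Gravity in three dimensions}
Let $n=2$. In the Chern--Simons formulation~\cite{AT,Wi} the field is a $\gp$-valued connection $\mathcal A=-P_i\,dx^i+u$. The parameters are $\gp$-valued functions with the pointwise bracket, the anchor is $\rho(a)=da+[\mathcal A,a]$, and the constraint is the curvature. Here $\gp$ has an invariant nondegenerate bilinear form, which identifies $\gp$ with $\gp^*$ and makes the curvature an equivariant momentum map.

The linearization is the Koszul complex of the two operators $\partial_i-\ad P_i$. Hence $\bb H=0$ and $\bb Q=\gp^*$, and conditions (G1)--(G4) hold. So Theorem~\ref{main} is false for $n=2$. In this example $\bb W=\bb W_0$. The step which fails is the vanishing of $\Ext^1_R(\bb F,\bb T)$ in the proof of Theorem~\ref{light}.

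\section{Conclusions and outlook}

The gauge symmetry of General Relativity can be described on Cauchy data by a local Lie algebroid with Dirac's bracket. The price is exactly $n+1$ auxiliary fields. In space-time dimension at least four, neither this nor any other short range presentation is Hamiltonian. Closure off the constraint set forces some violations of the constraints to propagate along the light cone, and a Hamiltonian structure forbids them to do so.

A local theory of momentum maps and reduction which includes gravity must therefore relax one of our requirements. One possibility is closure up to homotopy, as in the $L_\infty$-algebroid of~\cite{BSW}. Another is to give up the condition $D\gamma=0$.

Several cases lie outside our hypotheses. We have not treated a nonzero cosmological constant, where the isotropy algebra of the vacuum is semisimple and the argument of section~\ref{hamiltonian} needs a substitute. Nor have we treated reducible constraints, infinitely many constraints, or structures which break translation invariance at the vacuum. Finally, our results say nothing against constructions of long range, and we do not know whether one of them gives a Hamiltonian Lie algebroid which is smooth at data with Killing fields.

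\begin{thebibliography}{99}

\bibitem{AT} A. Ach\'ucarro and P. K. Townsend, \textit{A Chern--Simons action for three-dimensional anti-de Sitter supergravity theories}, Phys. Lett. B \textbf{180} (1986), 89--92.

\bibitem{Ba} J. F. Barbero, \textit{Real Ashtekar variables for Lorentzian signature space-times}, Phys. Rev. D \textbf{51} (1995), 5507--5510.

\bibitem{Bl} C. Blohmann, \textit{The homotopy momentum map of general relativity}, Int. Math. Res. Not. (2023).

\bibitem{BFW} C. Blohmann, M. C. B. Fernandes and A. Weinstein, \textit{Groupoid symmetry and constraints in general relativity}, Commun. Contemp. Math. \textbf{15} (2013), 1250061.

\bibitem{BSW} C. Blohmann, M. Schiavina and A. Weinstein, \textit{A Lie--Rinehart algebra in general relativity}, Pure Appl. Math. Q. \textbf{19} (2023).

\bibitem{BW} C. Blohmann and A. Weinstein, \textit{Hamiltonian Lie algebroids}, Mem. Amer. Math. Soc. \textbf{295} (2024).

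\bibitem{Z4} C. Bona, T. Ledvinka, C. Palenzuela and M. \v{Z}\'a\v{c}ek, \textit{General-covariant evolution formalism for numerical relativity}, Phys. Rev. D \textbf{67} (2003), 104005.

\bibitem{BK} J. D. Brown and K. V. Kucha\v{r}, \textit{Dust as a standard of space and time in canonical quantum gravity}, Phys. Rev. D \textbf{51} (1995), 5600--5629.

\bibitem{CM} S. Coleman and J. Mandula, \textit{All possible symmetries of the $S$ matrix}, Phys. Rev. \textbf{159} (1967), 1251--1256.

\bibitem{Di} P. A. M. Dirac, \textit{Lectures on Quantum Mechanics}, Yeshiva University, New York, 1964.

\bibitem{GIM} M. J. Gotay, J. Isenberg and J. E. Marsden, \textit{Momentum maps and classical relativistic fields}, Parts I and II, arXiv:physics/9801019 and arXiv:math-ph/0411032.

\bibitem{Ha} R. Hartshorne, \textit{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

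\bibitem{HT} M. Henneaux and C. Teitelboim, \textit{Quantization of Gauge Systems}, Princeton University Press, 1992.

\bibitem{HKT} S. A. Hojman, K. Kucha\v{r} and C. Teitelboim, \textit{Geometrodynamics regained}, Ann. Physics \textbf{96} (1976), 88--135.

\bibitem{IK} C. J. Isham and K. V. Kucha\v{r}, \textit{Representations of spacetime diffeomorphisms. II. Canonical geometrodynamics}, Ann. Physics \textbf{164} (1985), 316--333.

\bibitem{Ma} E. Mart\'{\i}nez, \textit{Classical field theory on Lie algebroids: multisymplectic formalism}, arXiv:math/0411352.

\bibitem{Se} A. Seidenberg, \textit{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem{Te} C. Teitelboim, \textit{How commutators of constraints reflect the spacetime structure}, Ann. Physics \textbf{79} (1973), 542--557.

\bibitem{To} C. G. Torre, \textit{Is general relativity an ``already parametrized'' theory?}, Phys. Rev. D \textbf{46} (1992), R3231--R3234.

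\bibitem{We} A. Weinstein, \textit{Lagrangian mechanics and groupoids}, Fields Inst. Commun. \textbf{7} (1996), 207--231.

\bibitem{Wi} E. Witten, \textit{$2+1$ dimensional gravity as an exactly soluble system}, Nuclear Phys. B \textbf{311} (1988), 46--78.

\end{thebibliography}

\end{document}
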